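\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd,hyperref}

\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tcX}{\widetilde{\mathcal{X}}}
\newcommand{\tcY}{\widetilde{\mathcal{Y}}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\K}{K^{\circ}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\res}{res}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
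\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\title{K-theory of weighted blowups by excision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Arena, Cela, Landi and Pernice for the Grothendieck ring of a weighted blowup of a smooth stack along a smooth center. The stack and its blowup are both open in the $\Gm$-quotient of the deformation to the weighted normal cone. The formula, including the products, follows from the two resulting excision sequences and the self-intersection formula.
\end{abstract}

\maketitle

\section{Introduction}

A blowup formula expresses an invariant of a blowup through the ambient space, the center and the normal bundle. For ordinary blowups such formulas are classical, for Chow rings \cite[\S6.7]{Fulton} as well as for K-theory \cite[Expos\'e VII]{SGA6}, \cite{Tho93}.

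Weighted blowups, which appear in resolution of singularities \cite{ATW} and are treated systematically by Quek and Rydh \cite{QR}, assign a positive weight to each normal direction. The classical arguments do not carry over directly: the weighted normal cone need not be a vector bundle, and the exceptional divisor need not be the scheme-theoretic preimage of the center. The Chow ring of a weighted blowup was found by Arena and Obinna \cite{AO}. Li \cite{Li} constructed a semiorthogonal decomposition of the derived category, which determines the Grothendieck group additively. The Grothendieck ring was computed by Arena, Cela, Landi and Pernice \cite[Theorem 1.1]{ACLP}. The purpose of this note is to give a simpler proof of their theorem.

Let $f:\tcY\to\cY$ be a regular weighted blowup with center $i:\cX\hookrightarrow\cY$ and exceptional divisor $j:\tcX\hookrightarrow\tcY$. Let $\sN^\vee$ be the weighted conormal bundle (see \S\ref{sub:blowups}), and define two elements of $\K(\cX)[t^{\pm1}]$ by
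\[
p(t^{-1})=\lambda_{-1}^{\Gm}(\sN^\vee),\qquad \gamma=\frac{p(t^{-1})-p(1)}{t-1}.
\]
An element $q\in\K(\cX)[t^{\pm1}]$ gives a class on $\tcX$, by pulling back its coefficients and setting $t=[\sO_{\tcX}(1)]$. We write $j_*q$ for the pushforward of this class.

\begin{Thm}[Arena--Cela--Landi--Pernice]\label{thm:main}
Let $\cY$ be a smooth algebraic stack that has affine stabilizers and the resolution property, and let the center $\cX$ be smooth. Then $(q,\beta)\mapsto -j_*q+f^*\beta$ induces an isomorphism of groups
\[
\frac{\K(\cX)[t^{\pm1}]\oplus\K(\cY)}
{\left\langle\begin{array}{ll}
(\gamma\,\alpha,\ i_*\alpha), & \alpha\in\K(\cX)\\
(p(t^{-1})\,b,\ 0), & b\in\K(\cX)[t^{\pm1}]
\end{array}\right\rangle}
\xrightarrow{\ \simeq\ }\K(\tcY).
\]
For $q,q'\in\K(\cX)[t^{\pm1}]$ and $\beta,\beta'\in\K(\cY)$, the products are
\begin{align*}
j_*q\cdot j_*q'&=j_*\bigl(qq'(1-t)\bigr),\\
f^*\beta\cdot f^*\beta'&=f^*(\beta\beta'),\\
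j_*q\cdot f^*\beta&=j_*(q\cdot i^*\beta).
\end{align*}
\end{Thm}

We state the products for classes rather than for pairs $(q,\beta)$ because of a sign discrepancy in \cite{ACLP}, explained in Remark~\ref{rmk:sign}.

The proof in \cite{ACLP} goes through a refined Gysin map $f^!$. It computes this map using equivariant operational K-theory, an excess intersection formula, and splitting principles that reduce the question to a toric model. It then obtains the presentation by pushing forward to $\cY$ and $\cX$, which requires the cohomology of weighted projective bundles and the theorem on formal functions.

We need none of these steps, and we use neither semiorthogonal decompositions nor higher K-groups. Let $\cD$ be the quotient by $\Gm$ of the \emph{whole} deformation to the weighted normal cone. It contains $\cY$ as the complement of a divisor whose Euler class $1-t$ is not a zero divisor. Excision and self-intersection therefore give
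\begin{equation}\label{eq:fiber}
\K(\cD)\simeq\bigl\{(h,\beta)\in\K(\cX)[t^{\pm1}]\times\K(\cY)\ :\ h(1)=i^*\beta\bigr\}.
\end{equation}
The stack $\cD$ also contains $\tcY$, as the complement of $\cX\times[\bA^1/\Gm]$. The classes supported on this locus are immediately visible in \eqref{eq:fiber}, and they are exactly the relations of Theorem~\ref{thm:main}.

The ingredients have a history. The open embedding $\tcY\subset\cD$ comes from \cite{QR}, and is used in \cite{AO}, \cite{Li} and \cite{ACLP}. Fiber product descriptions of equivariant K-theory were proved by Vezzosi and Vistoli \cite{VV}. The strategy of enlarging a stack until an Euler class is no longer a zero divisor, patching, and then excising is the one applied to Chow rings of moduli of curves in \cite{DLV} and \cite{DLPV}; the latter traces the patching step in intersection theory to Fulghesu. Comparing two quotients inside one ambient stack is standard in variation of GIT \cite{BFK,HL}; see \cite{BD} for root stacks and \cite{Iritani} for the quantum cohomology of blowups. Our contribution is to observe that patching on $\cD$ proves the whole of Theorem~\ref{thm:main}.

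\subsection{Outline of the paper}
In \S\ref{sec:basics} we describe $\cD$, list the three standard facts about K-theory that we use, and prove a homotopy invariance lemma. Section~\ref{sec:main} proves \eqref{eq:fiber} and Theorem~\ref{thm:main}. In \S\ref{sec:applications}, which is not needed for the theorem, we recover from the same computation the blowup exact sequence, Keel's formula and the Lambda polynomial of the tangent complex.

\subsection{Conventions}
Stacks are algebraic and of finite type over a field $k$, of any characteristic. We write $\K$ for the Grothendieck ring of vector bundles, and $\lambda_{-1}(V)=\sum_r(-1)^r[\Lambda^rV]$. If $R$ is a $\bZ$-graded algebra, we identify quasi-coherent sheaves on $[\Spec R/\Gm]$ with graded $R$-modules. The line bundle $\sO(1)$ corresponds to the free module on one generator of degree $-1$, and $t$ denotes its class. This agrees with the class $t$ of \cite{ACLP}.

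\section{Background on Weighted Blowups and K-theory}\label{sec:basics}

From now on, $\cX\subset\cY$ satisfy the hypotheses of Theorem~\ref{thm:main}.

\subsection{Weighted Blowups}\label{sub:blowups}

Fix positive integers $w_1,\dots,w_d$, with $d\geq1$. A \emph{regular weighted center} on $\cX$ is a sequence of ideals $I_m\subset\sO_{\cY}$, for $m\in\bZ$, with $V(I_1)=\cX$ and the following local form. There are a smooth cover $U\to\cY$ and a flat map $(x_1,\dots,x_d):U\to\bA^d$ such that $I_m|_U$ is generated by the monomials $x_1^{a_1}\cdots x_d^{a_d}$ with $\sum_l a_lw_l\geq m$. In particular, $I_m=\sO_{\cY}$ for $m\leq0$.

The extended Rees algebra is
\[
R=\bigoplus_{m\in\bZ}I_ms^{-m}\subset\sO_{\cY}[s^{\pm1}],\qquad\deg s=-1.
\]
Let $J\subset R$ be the ideal generated by the elements of positive degree, and set
\[
\cD=[\Spec_{\cY}R/\Gm],\qquad\cC=V(s),\qquad\cZ=V(J).
\]
We denote the projection by $\pi:\cD\to\cY$, and the closed embeddings by $c:\cC\to\cD$ and $e:\cZ\to\cD$.

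\begin{Def}[\cite{QR}]\label{def:blowup}
The \emph{weighted blowup} is $\tcY=\cD\smallsetminus\cZ$, with $f=\pi|_{\tcY}$. Its \emph{exceptional divisor} is $\tcX=\cC\smallsetminus\cZ$.
\end{Def}

\begin{Rmk}
In \cite{ACLP} a regular weighted blowup is defined as a pair $(f,\tcX)$ that is, smooth locally on $\cY$, a flat pullback of the weighted blowup of the origin in $\bA^d$. As recalled there, this is the same notion: by \cite[Proposition 2.18]{blowdowns}, such a pair is the blowup of Definition~\ref{def:blowup} for the ideals $I_m=f_*\sO_{\tcY}(-m\tcX)$, $m\geq0$.
\end{Rmk}

Let $A=R/sR=\bigoplus_{m\geq0}I_m/I_{m+1}$, and let $A_+$ be its part of positive degree. The \emph{weighted conormal bundle} is the graded $\sO_{\cX}$-module $\sN^\vee=A_+/A_+^2$, which we regard as a sheaf on
\[
\cB=\cX\times B\Gm.
\]

\begin{Lemma}\label{lem:geometry}\leavevmode
\begin{enumerate}
\item[(a)] The substack $\cC$ is a Cartier divisor with ideal sheaf $\sO(1)$, and $\pi$ restricts to an isomorphism $\cD\smallsetminus\cC\simeq\cY$.
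\item[(b)] We have $\cC=[\Spec_{\cX}A/\Gm]$ and $\cZ=[\Spec_{\cX}\sO_{\cX}[s]/\Gm]$. They intersect in their common zero section $\cB$, and the isomorphism in \textup{(a)} identifies $\cZ\smallsetminus\cC$ with $\cX$.
\item[(c)] The stacks $\cC$, $\cZ$ and $\cD$ are smooth. The conormal bundle of $\cZ$ in $\cD$ restricts to $\sN^\vee$ on $\cB$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) holds because $s$ is a nonzero divisor of degree $-1$ and $R[s^{-1}]=\sO_{\cY}[s^{\pm1}]$.

On $\bA^d$, the extended Rees algebra is the polynomial ring in $s$ and the elements $y_l=x_ls^{-w_l}$. By flatness,
\[
R|_U=\sO_U[s,y_1,\dots,y_d]/(x_l-s^{w_l}y_l)_{l=1,\dots,d},\qquad J|_U=(y_1,\dots,y_d).
\]
Hence the natural map $\sO_{\cY}[s]\to R/J$ induces an isomorphism $\sO_{\cX}[s]\simeq R/J$, and (b) follows. We also see that $A$ is locally $\sO_{\cX}[y_1,\dots,y_d]$. So $\cZ$ and $\cC$ are smooth. Then $\cD$ is smooth, since both the Cartier divisor $\cC$ and its complement are. Finally, the surjection $J/(J^2+sJ)\to A_+/A_+^2$ is an isomorphism, because locally the $y_l$ generate the source and form a basis of the target.
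\end{proof}

The following diagram of cartesian squares summarizes the situation. Arrows pointing right or down are closed embeddings, and the others are the complementary open embeddings.
\begin{equation}\label{eq:diagram}
\begin{tikzcd}
\cB\arrow[r]\arrow[d] & \cZ\arrow[d,"e"] & \cX\arrow[l]\arrow[d,"i"]\\
\cC\arrow[r,"c"] & \cD & \cY\arrow[l]\\
\tcX\arrow[u]\arrow[r,"j"] & \tcY\arrow[u] &
\end{tikzcd}
\end{equation}

\subsection{K-theory}\label{sub:K}

By \cite[Theorem 1.1]{Totaro} and \cite[Theorem A]{Gross}, our hypotheses imply that $\cY=[Y/\GL_n]$ for a smooth quasi-affine scheme $Y$. Since $\Spec_{\cY}R$ is affine over $\cY$, every stack in \eqref{eq:diagram} is the quotient of a smooth quasi-affine scheme by $\GL_n\times\Gm$. Let $\cS$ be such a quotient, and let $\iota:\cT\hookrightarrow\cS$ be a smooth closed substack with conormal bundle $N^\vee$. We use the following standard facts.

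\begin{enumerate}
\item[(K1)] \emph{Comparison} \cite[Theorem 5.7]{Tho87}. Coherent sheaves on $\cS$ have finite resolutions by vector bundles, so $\K(\cS)$ is also the Grothendieck group of coherent sheaves, and of perfect complexes. In particular, direct image defines $\iota_*:\K(\cT)\to\K(\cS)$, compatibly with restriction to open substacks.
\item[(K2)] \emph{Excision} \cite[Theorem 2.7]{Tho87}. The sequence
\[
\K(\cT)\xrightarrow{\iota_*}\K(\cS)\longrightarrow\K(\cS\smallsetminus\cT)\longrightarrow0
\]
is exact.
\item[(K3)] \emph{Self-intersection} \cite[Th\'eor\`eme 3.1]{Tho93}, \cite[Theorem 2.1]{VV}. We have $\iota^*\iota_*\alpha=\lambda_{-1}(N^\vee)\cdot\alpha$ for all $\alpha\in\K(\cT)$. For the class of a vector bundle $V$, this is the Koszul isomorphism $\mathcal{T}\!or_r^{\sO_{\cS}}(\sO_{\cT},V)\simeq\Lambda^rN^\vee\otimes V$.
\end{enumerate}

A vector bundle on $\cB$ is a graded vector bundle $V=\bigoplus_mV_m$ on $\cX$, and exactness is checked in each degree. Therefore $[V]\mapsto\sum_m[V_m]t^{-m}$ identifies $\K(\cB)$ with
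\[
L:=\K(\cX)[t^{\pm1}].
\]
By definition, $p(t^{-1})=\lambda_{-1}^{\Gm}(\sN^\vee)$ is the class $\lambda_{-1}(\sN^\vee)$ computed on $\cB$. For $h\in L$ we write $h(1)$ for its value at $t=1$. As in any ring of Laurent polynomials, $t-1$ is not a zero divisor in $L$, and it divides $h-h(1)$.

We also need homotopy invariance for $\cC$ and $\cZ$. This is a form of the classical computation for graded projective modules; compare \cite[\S3]{Quillen}.

\begin{Lemma}\label{lem:homotopy}
Let $\cS$ be $\cC$ or $\cZ$, with projection $\rho:\cS\to\cB$ and zero section $\sigma:\cB\to\cS$. Then $\rho^*:L\to\K(\cS)$ is an isomorphism, with inverse $\sigma^*$.
\end{Lemma}

\begin{proof}
We treat $\cC$, using only that $A$ is non-negatively graded with $A_0=\sO_{\cX}$. The same argument applies to $\cZ$ after reversing the grading. Since $\rho\sigma$ is the identity, it suffices to show that $\rho^*$ is surjective. Note that a closed substack of $\cC$ disjoint from $\cB$ is empty: a homogeneous ideal $H$ with $H+A_+=A$ contains $A_0$.

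Let $M$ be a nonzero vector bundle on $\cC$, viewed as a graded $A$-module. As $M$ is finitely generated, there is a least $m$ with $M_m\neq0$. Then $M_m$ is also the degree $m$ part of $\sigma^*M=M/A_+M$, so it is a vector bundle on $\cB$. The multiplication map
\[
\mu:\rho^*M_m=A\otimes_{\sO_{\cX}}M_m\longrightarrow M
\]
restricts on $\cB$ to the inclusion of a direct summand. The closed locus where $\mu$ fails to be injective on fibers is thus disjoint from $\cB$, hence empty. So $\mu$ is injective, its cokernel $M'$ is a vector bundle, and $[M]=\rho^*[M_m]+[M']$. Since $\sigma^*M'$ has one fewer nonzero graded piece than $\sigma^*M$, induction shows that $[M]$ is in the image of $\rho^*$.
\end{proof}

From now on we identify both $\K(\cC)$ and $\K(\cZ)$ with $L$.

\section{The K-theory of the Blowup}\label{sec:main}

\subsection{The Deformation Stack}

Restriction to the closed substack $\cB$ and to the open substack $\cY$ defines a ring homomorphism
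\[
\res:\K(\cD)\longrightarrow L\times\K(\cY).
\]
For $\beta\in\K(\cY)$ and $q,a\in L$, we have
\begin{align}
\res(\pi^*\beta)&=\bigl(i^*\beta,\ \beta\bigr),\label{eq:pi}\\
\res(c_*q)&=\bigl((1-t)\,q,\ 0\bigr),\label{eq:c}\\
\res(e_*a)&=\bigl(p(t^{-1})\,a,\ i_*(a(1))\bigr).\label{eq:e}
\end{align}
Equation~\eqref{eq:pi} is functoriality of pullback. For the first entries of \eqref{eq:c} and \eqref{eq:e}, apply (K3) to $c$ and to $e$ and then restrict to $\cB$; by Lemma~\ref{lem:geometry}, the two conormal bundles restrict to $\sO(1)$ and $\sN^\vee$. The second entries hold because the open substack $\cY$ is disjoint from $\cC$ and meets $\cZ$ in $\cX$, where $s$ trivializes $\sO(1)$.

\begin{Prop}\label{prop:D}
The map
\[
\Phi:L\oplus\K(\cY)\longrightarrow\K(\cD),\qquad\Phi(q,\beta)=-c_*q+\pi^*\beta,
\]
is an isomorphism of groups. The ring homomorphism $\res$ is injective, and its image consists of the pairs $(h,\beta)$ with $h(1)=i^*\beta$.
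\end{Prop}

\begin{proof}
Let $\xi\in\K(\cD)$ have restriction $\beta$ to $\cY$. Then $\xi-\pi^*\beta$ vanishes on $\cY=\cD\smallsetminus\cC$, so it lies in the image of $c_*$ by (K2). Thus $\Phi$ is surjective. By \eqref{eq:pi} and \eqref{eq:c},
\begin{equation}\label{eq:resPhi}
\res\Phi(q,\beta)=\bigl((t-1)\,q+i^*\beta,\ \beta\bigr).
\end{equation}
Since $t-1$ is not a zero divisor in $L$, the composite $\res\circ\,\Phi$ is injective. Hence $\Phi$ is bijective and $\res$ is injective. The image is read off from \eqref{eq:resPhi}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By (K2), restriction to $\tcY=\cD\smallsetminus\cZ$ induces an isomorphism
\[
\K(\cD)/e_*L\simeq\K(\tcY).
\]
It sends $c_*q$ to $j_*q$ and $\pi^*\beta$ to $f^*\beta$. By Proposition~\ref{prop:D}, the map $(q,\beta)\mapsto-j_*q+f^*\beta$ is therefore surjective, with kernel $\Phi^{-1}(e_*L)$.

Every element of $L$ has the form $\alpha+(t-1)b$ with $\alpha\in\K(\cX)$ and $b\in L$. By \eqref{eq:e},
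\[
\res(e_*\alpha)=\bigl(p(t^{-1})\,\alpha,\ i_*\alpha\bigr),\qquad
\res\bigl(e_*((t-1)b)\bigr)=\bigl((t-1)\,p(t^{-1})\,b,\ 0\bigr).
\]
The first pair lies in the image of $\res$, so $p(1)\alpha=i^*i_*\alpha$, and hence $p(t^{-1})\alpha=(t-1)\gamma\alpha+i^*i_*\alpha$. Comparing with \eqref{eq:resPhi} and using that $\res$ is injective, we obtain
\begin{equation}\label{eq:relations}
e_*\alpha=\Phi(\gamma\,\alpha,\ i_*\alpha),\qquad
e_*((t-1)b)=\Phi(p(t^{-1})\,b,\ 0).
\end{equation}
So $\Phi^{-1}(e_*L)$ is exactly the subgroup of relations in the statement.

For the products, the identities
\[
c_*q\cdot c_*q'=c_*\bigl(qq'(1-t)\bigr),\qquad
\pi^*\beta\cdot\pi^*\beta'=\pi^*(\beta\beta'),\qquad
c_*q\cdot\pi^*\beta=c_*(q\cdot i^*\beta)
\]
hold after applying $\res$, by \eqref{eq:pi} and \eqref{eq:c}. They therefore hold in $\K(\cD)$, and restricting them to $\tcY$ finishes the proof.\qed

\begin{Rmk}\label{rmk:sign}
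In our presentation the pair $(q,0)$ stands for $-j_*q$, so the first product reads $(q,0)\cdot(q',0)=(qq'(t-1),0)$. If instead $(q,0)$ stands for $j_*q$, this product is $(qq'(1-t),0)$ and the first relation becomes $(-\gamma\alpha,i_*\alpha)$. The other relation and the other two products are the same in both conventions.

In \cite[Theorem 1.1]{ACLP} the relations are written in the first convention and the products in the second. One of the two signs has to be changed. Otherwise, multiplying the relation $(\gamma,i_*1)$ by $(1,0)$ would give $(2p(1)-p(t^{-1}),0)$, which is not a relation in general: for a line in $\mathbb{P}^2$ with weight $1$, it maps to $-2[\sO_{\mathrm{pt}}]\neq0$.
\end{Rmk}

\section{Applications}\label{sec:applications}

The three results of this section are also due to \cite{ACLP}. We include them to show that they do not need the Gysin formalism either.

\subsection{The Blowup Exact Sequence}

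\begin{Cor}
We have $\K(\tcX)\simeq L/(p(t^{-1}))$, and there is a split exact sequence
\[
0\longrightarrow\K(\cX)\xrightarrow{(\gamma,\,i_*)}\K(\tcX)\oplus\K(\cY)\xrightarrow{-j_*+f^*}\K(\tcY)\longrightarrow0.
\]
\end{Cor}

\begin{proof}
The first claim follows from Lemma~\ref{lem:homotopy}, together with (K2) and (K3) for $\cB\subset\cC$. By Theorem~\ref{thm:main}, it remains to split the first map. Put $w=\sum_lw_l$ and write $p(t^{-1})=\sum_{r=0}^wb_rt^{-r}$. The coefficients $b_0=1$ and $b_w=(-1)^d[\det\sN^\vee]$ are units of $\K(\cX)$, so $t^{-1},\dots,t^{-w}$ is a basis of $\K(\tcX)$ over $\K(\cX)$. In this basis
\[
\gamma=-\sum_{r=1}^wb_r(t^{-1}+\dots+t^{-r}).
\]
Taking the coefficient of $t^{-w}$ and dividing by $-b_w$ is thus a left inverse of $\alpha\mapsto\gamma\alpha$.
\end{proof}

\subsection{Keel's Formula}

We extend $i^*$ coefficientwise to a map $\K(\cY)[t^{\pm1}]\to L$. The next statement is the analogue of \cite[Appendix, Theorem 1]{Keel}.

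\begin{Cor}
Suppose that $i^*$ is surjective, and choose $\widetilde\gamma\in\K(\cY)[t^{\pm1}]$ with $i^*\widetilde\gamma=\gamma$. Then $f^*$ and $t\mapsto[\sO_{\tcY}(-\tcX)]$ induce an isomorphism of rings
\[
\frac{\K(\cY)[t^{\pm1}]}{\bigl((t-1)\ker i^*,\ (t-1)\widetilde\gamma+i_*1\bigr)}\simeq\K(\tcY).
\]
\end{Cor}

\begin{proof}
Let $\Psi:\K(\cY)[t^{\pm1}]\to\K(\cD)$ be the ring map given by $\pi^*$ and $t\mapsto[\sO(1)]$. Applying $\res$ shows that $\Psi(\beta+(t-1)G)=\Phi(i^*G,\beta)$ for $\beta\in\K(\cY)$ and $G\in\K(\cY)[t^{\pm1}]$. So $\Psi$ is surjective, and its kernel is generated by $(t-1)\ker i^*$. By the projection formula $e_*(i^*G)=\Psi(G)\cdot e_*1$, so $e_*L$ is the ideal generated by $e_*1$. Finally, $e_*1=\Psi((t-1)\widetilde\gamma+i_*1)$ by \eqref{eq:relations}.
\end{proof}

\subsection{The Lambda Polynomial}

Write $\lambda_z=\sum_r\lambda^rz^r$, let $\sN$ be the dual of $\sN^\vee$, and set $Q_z(t)=\lambda_z(\sN)\in L[\![z]\!]$. We denote tangent complexes by $\bT$.

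\begin{Cor}
In $\K(\tcY)[\![z]\!]$ we have
\[
\lambda_z(\bT_{\tcY/\cY})=1-j_*\left(\frac{h-1}{t-1}\right),\qquad\text{where}\quad h=\frac{(1+zt^{-1})\,Q_z(t)}{(1+z)\,Q_z(1)}.
\]
\end{Cor}

\begin{proof}
The class $\tau=[\bT_{\cD}]-\pi^*[\bT_{\cY}]$ restricts to $[\bT_{\tcY/\cY}]$ on $\tcY$ and to $0$ on $\cY$. We have $[\bT_{\cB}]=[\bT_{\cX}]-1$, and the normal bundle of $\cB$ in $\cD$ has class $[\sN]+t^{-1}$. Hence
\[
\res\tau=\bigl([\sN]+t^{-1}-1-\nu,\ 0\bigr),\qquad \nu=i^*[\bT_{\cY}]-[\bT_{\cX}]\in\K(\cX).
\]
By Proposition~\ref{prop:D} the first entry vanishes at $t=1$, so $\nu$ is the value of $[\sN]$ at $t=1$. Therefore $\res\lambda_z(\tau)=(h,1)$, and \eqref{eq:resPhi} gives $\lambda_z(\tau)=\Phi\bigl(\frac{h-1}{t-1},1\bigr)$. Now restrict to $\tcY$.
\end{proof}

\end{document}
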